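\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
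\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\chr}{char}

\title[Standard models over bases of arbitrary dimension]{Standard models of del Pezzo fibrations\\ over bases of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every del Pezzo fibration of degree $1$ in characteristic zero, over a base of any dimension, has a standard model. That is, over a smooth birational modification of the base, it extends to a flat family with terminal total space and integral fibers in codimension one, on which $-6K$ is a relatively ample line bundle. Over a curve this is Corti's conjecture, proved by Abban, Fedorchuk and Krylov. We obtain the same result, with Corti's indices, for fibrations of every degree that have a rational section.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
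\tableofcontents

\section{Introduction}

A variety over a function field has many models, and birational geometry needs ones whose singularities and fibers are under control. For conics, such models exist over a base of any dimension by a theorem of Sarkisov \cite{Sar}. For del Pezzo surfaces, they exist over curves by the work of Corti \cite{Corti}, Koll\'ar \cite{Kol97}, and Abban, Fedorchuk and Krylov \cite{AFK}.

In this paper, we remove the restriction on the dimension of the base. The results are stated in \S\ref{S:results}, and the method is described in \S\ref{S:method}.

\subsection{Standard models over a base of arbitrary dimension}\label{S:results}
We work over an algebraically closed field $k$, of characteristic zero unless we say otherwise.

\begin{definition}\label{D:standard}
Let $Z$ be a smooth variety, and let $X_K$ be a smooth del Pezzo surface of degree $d$ over $K=k(Z)$. A \emph{standard model} of $X_K$ over $Z$ is a flat projective morphism $\pi\colon X\to Z$ with generic fiber $X_K$ such that:
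\begin{enumerate}
\item $X$ is terminal.
\item The fiber over every codimension one point of $Z$ is integral.
\item $-IK_X$ is Cartier and $\pi$-ample, where $I=6$ for $d=1$, $I=2$ for $d=2$, and $I=1$ for $d\geq 3$.
\end{enumerate}
We use the same words over the local ring of a codimension one point of $Z$.
\end{definition}

When $Z$ is a curve, this is Corti's notion in the form given in \cite[Definition 1.1]{AFK}. In general, Condition (2) says that prime divisors pull back to prime divisors, as they do for Sarkisov's standard conic bundles.

\begin{problem}
Does $X_K$ have a standard model over some smooth birational modification of $Z$?
\end{problem}

\begin{remark}
If $\Pic(X_K)=\ZZ$, then by Condition (2) a standard model is $\QQ$-factorial of relative Picard number one. It is therefore a flat Mori fiber space over a smooth base.
\end{remark}

Over a curve the answer is known:

\begin{theorem}[{\cite[Theorems 1.10 and 1.15]{Corti}, \cite[Theorem 1.5]{AFK}}]\label{T:known}
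Let $Z$ be a smooth curve. A standard model exists if $d\geq 2$ and $k=\mathbb C$, and if $d=1$ and $\chr k\neq 2,3$.
\end{theorem}

Our main result is:

\begin{theorem}\label{T:main}
Let $Z$ be a quasi-projective variety of any dimension over an algebraically closed field $k$ of characteristic zero. Let $X_K$ be a smooth del Pezzo surface of degree $d$ over $K=k(Z)$. If $d\geq 2$, assume that $X_K(K)\neq\emptyset$. Then there is a projective birational morphism $Z'\to Z$, with $Z'$ smooth, such that $X_K$ has a standard model over $Z'$.

If $d=1$ and $\dim Z=1$, it is enough to assume that $\chr k\neq 2,3$.
\end{theorem}

A rational point always exists when $d\in\{1,5,7\}$ or $\dim Z=1$, so Theorem \ref{T:main} contains Theorem \ref{T:known}. For $\dim Z\geq 2$ it is sharp in two respects. One cannot ask for all fibers to be integral, even when $d=1$ (Proposition \ref{P:integral}). The hypothesis on the rational point cannot be dropped (Proposition \ref{P:nopoint}). We do not treat bases of dimension at least two in positive characteristic.

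Over higher-dimensional bases, good models have been studied in degree $9$ by Maeda \cite{Maeda}, and in degrees $9$, $8$ and $6$ by Kresch and Tschinkel \cite{KT9,KT8,KT6}. These works allow generic fibers without rational points. We know of no earlier existence theorem of this kind in degree at most $4$.

\subsection{Crepant models: An overview}\label{S:method}
When $\dim Z\geq2$, it is not enough to solve the problem in codimension one. For example, let $g\in k[x,y]$ be a squarefree sextic form. The family
\[
t_1w^2+t_2z^3+t_3\,g(x,y)=0\quad\text{in }\PP(1,1,2,3)\times\Af^3
\]
is standard over every codimension one point of $\Af^3$, but it has a three-dimensional fiber. Blowing up the base creates new divisors, where new choices have to be made. We control all of these choices by fixing one anticanonical curve in advance.

A \emph{marked del Pezzo surface} is a pair $(X_K,E_K)$, where $X_K$ is a smooth del Pezzo surface and $E_K\in|-K_{X_K}|$ is a smooth curve with a $K$-point. Thus $E_K$ is an elliptic curve. Let $v$ be a divisorial valuation of $K$ with valuation ring $R$. The residue map $H^0(\omega_{X_K}(E_K))\to H^0(\omega_{E_K})$ is an isomorphism. We let $\Omega_v$ be the $2$-form whose residue is the N\'eron differential of $E_K$ over $R$. It is well defined up to $R^*$.

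\begin{definition}\label{D:crepant}
A \emph{divisor over $v$} is a divisorial valuation $F$ of $K(X_K)$ whose restriction to $K$ is a positive multiple of $v$. It is \emph{crepant} if $\ord_F\Omega_v=0$, where the order is computed in the relative canonical sheaf over $R$.

A \emph{crepant model} over $R$ is a normal flat projective $R$-scheme $X$ with generic fiber $X_K$ such that all components of the central fiber are crepant, and the closure $E$ of $E_K$ is $\QQ$-Cartier and ample.
\end{definition}

The first half of the proof is local. It refines Theorem \ref{T:known} by prescribing the anticanonical divisor, and by allowing a residue field that is not algebraically closed.

\begin{theorem}\label{T:local}
Let $(X_K,E_K)$ be a marked del Pezzo surface of degree $d\leq 3$. For every divisorial valuation $v$ of $K$, some crepant model over $R$ is standard.
\end{theorem}

The second half is global. A Weierstrass equation $w^2=z^3+Az+B$ of $E_K$ over a smooth variety $Z$ consists of a line bundle $L$ and sections $A\in H^0(L^4)$, $B\in H^0(L^6)$. A \emph{$(4,6)$-point} is a point of $Z$ at which $A$ and $B$ vanish to orders at least $4$ and $6$. Such points can be removed by blowing up $Z$ (Lemma \ref{L:46}), and no further modification of the base is needed:

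\begin{theorem}\label{T:global}
Let $(X_K,E_K)$ be a marked del Pezzo surface. Let $Z$ be a smooth quasi-projective model of $K$ over which $E_K$ has a Weierstrass equation without $(4,6)$-points, and let $Z^\circ\subset Z$ be a sufficiently small dense open set. For every prime divisor $v\subset Z\setminus Z^\circ$, choose a crepant divisor $F_v$ over $v$. Then there is a flat projective morphism $\pi\colon X\to Z$ with generic fiber $X_K$, smooth over $Z^\circ$, such that:
\begin{enumerate}
\item $X$ is normal, the closure $E$ of $E_K$ is $\QQ$-Cartier and $\pi$-ample, and $K_X+E\sim\pi^*(K_Z+L)$.
\item Over each $\cO_{Z,v}$, it is a crepant model whose central fiber has $F_v$ as its only component.
\item If these local models are terminal, then $X$ is terminal.
\item If $mE$ is Cartier on these local models, where $m\geq1$, then $mE$ is Cartier on $X$.
\end{enumerate}
\end{theorem}

The idea of blowing up the base to make an elliptic fibration flat is due to Miranda \cite{Mir}; see also \cite{GW}. The local argument uses Tate's algorithm \cite{Tate} and Koll\'ar's minimization of discriminants \cite{Kol97}. Adding a coordinate of weight $2$ or $3$ comes from \cite{Corti,AFK}, and the reduction of $d\geq4$ to cubic surfaces comes from \cite{Corti}.

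Section \ref{S:crepant} contains the basic properties of crepant models. Theorem \ref{T:global} is proved in Section \ref{S:global}, Theorem \ref{T:local} in Sections \ref{S:one} and \ref{S:higher}, and Theorem \ref{T:main} in \S\ref{S:end}.

\section{Crepant models over a DVR}\label{S:crepant}

We follow \cite{KM} for singularities of pairs, and write $a(F,X)$ and $a(F,X,\Delta)$ for discrepancies. We use freely that a divisorial valuation restricts on a subfield either trivially or to a multiple of a divisorial valuation (cf.\ \cite[Lemma 2.45]{KM}).

Fix $(X_K,E_K)$, $v$ and $R$ as in \S\ref{S:method}. Let $t$ be a uniformizer and $\kappa$ the residue field of $R$. A bar denotes reduction modulo $t$, and $X_0$ denotes the central fiber of an $R$-scheme $X$. The ring $R$ is the local ring of a closed point on a smooth curve over a subfield of $K$. So the theory of threefold singularities applies to our models, and discrepancies can be computed over the algebraic closure of that subfield.

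\subsection{Discrepancies}

\begin{lemma}\label{L:nonneg}
Every divisor $F$ over $v$ satisfies $\ord_F\Omega_v\geq0$.
\end{lemma}

\begin{proof}
Choose a projective morphism $p\colon W\to V$ of smooth varieties with generic fiber $X_K$, such that $v$ and $F$ are divisors on $V$ and $W$, and the closure $E$ of $E_K$ is smooth. The sheaf $R^1p_*\omega_W$ is torsion free by \cite[Theorem 2.1]{Kol86}. It vanishes generically, so it is zero. Hence $p_*\omega_W(E)\to p_*\omega_E$ is surjective. The N\'eron differential is regular on every regular model of $E_K$ over $R$ \cite[\S9.4]{Liu}. Therefore its unique lift $\Omega_v$ has no pole along $F$.
\end{proof}

Let $X$ be a crepant model. We always write $U=X\setminus E$. Since $\dv\Omega_v=-E$, every divisor $F$ over $v$ satisfies
\begin{equation}\label{E:disc}
a(F,X)=\ord_F\Omega_v+F(E).
\end{equation}
By Lemma \ref{L:nonneg}, \emph{$X$ is terminal if and only if no exceptional crepant divisor has its center on $U$}. In particular, we never have to examine points of $E$.

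The center on $U$ of an exceptional crepant divisor lies in $\Sing U$. By inversion of adjunction \cite[Theorem 5.50]{KM}, it is not a closed point at which $U$ is cDV, that is, has a Du Val hyperplane section.

\subsection{Normalized equations}\label{S:normalized}
Let $x_i$ be coordinates of weights $c_i$ on a weighted projective space over $R$. Suppose that one or two forms $\Phi_j\in R[x]$ present the anticanonical ring of $X_K$ as a complete intersection, and that a linear form $y\in R[x]$ cuts out $E_K$. We call these equations \emph{normalized} if the residue on $X_K$ of
\[
\frac{\sum_i(-1)^ic_ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\cdots}{y\prod_j\Phi_j}
\]
is a unit multiple of $\Omega_v$. The following operations preserve this property:
\begin{itemize}
\item changing the coordinates or the generators of the ideal over $R$;
\item adding a coordinate $s$ together with an equation $s=H(x)$;
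\item substituting $t^{\rho_i}x_i$ for $x_i$, where $\rho_i\geq 0$, and dividing one equation by $t^{|\rho|}$, where $|\rho|=\sum\rho_i$.
\end{itemize}
The last operation is allowed when the result has coefficients in $R$. We call it \emph{rescaling with weights $\rho$}.

\begin{lemma}\label{L:equations}
Normalized equations define a crepant model $X$ in each of the following cases:
\begin{enumerate}
\item $X$ is a hypersurface in $\PP^3_R$ or in $\PP_R(1,1,1,2)$.
\item $\kappa[x]/(\bar\Phi_j)$ is a three-dimensional domain in which $\bar y\neq0$. In this case $X_0$ is integral.
\end{enumerate}
In both cases, $mE$ is Cartier whenever all the weights divide $m$.
\end{lemma}

\begin{proof}
(1) Write $\Phi=t^i\Phi'$ with $\bar\Phi'\neq0$, and let $X'=\{\Phi'=0\}$. At a generic point of $X'_0$, the form $t^iy\,\Omega_v$ generates the dualizing sheaf. On the normalization of $X'$, such a generator has no zeros, and it has poles along the conductor. Lemma \ref{L:nonneg} now shows that $i=0$, that $X$ is normal, and that $y$ vanishes on no component of $X_0$. So all components of $X_0$ are crepant.

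(2) Here $t$ and the $\Phi_j$ form a regular sequence, so $X$ is flat. It is normal because $X_K$ is smooth and $X_0$ is reduced. The residue generates the dualizing sheaf on the chart $y=1$, so $X_0$ is crepant.

In both cases $mE$ is the divisor of the section $y^m$ of the ample line bundle $\cO(m)$.
\end{proof}

The next construction is used in degrees $1$ and $2$. In it, $x_1,x_2,x_3$ have weights $(1,1,2)$ or $(1,1,1)$, and $\Af^2_R$ is the chart $y=1$ of the corresponding weighted plane.

\begin{lemma}\label{L:square}
Let $w^2=\lambda H^2+t^Nh$ be a normalized equation, where $H,h\in R[x_1,x_2,x_3]$, $\lambda\in R^*$ and $N\geq1$. Assume that $\bar H$ is irreducible and does not divide $\bar h$. If $N\geq3$ is odd and $\bar H$ is not geometrically irreducible, assume also that $\bar\lambda$ is a square in $\kappa$.

Then adding a coordinate of weight $\deg H$ and rescaling gives a crepant model $X'$ as in Lemma \ref{L:equations}(2), such that $\Sing U'$ lies over finitely many closed points of $\Af^2_R$.
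\end{lemma}

\begin{proof}
Let $n=\lfloor N/2\rfloor$ and $\cD=\kappa[x_1,x_2,x_3]/(\bar H)$. Add $s=H$ and rescale $(s,w)$ with weights $(n,n)$. We get
\[
t^ns=H,\qquad w^2-\lambda s^2=t^{N-2n}h.
\]
At the generic point of $\{t=H=0\}\subset\Af^2_R$, the function $h$ is a unit and $t,H$ are regular parameters. Hence this scheme is regular above that point. Its central fiber is smooth where $\bar H\neq0$.

If $N$ is even, the central fiber is integral, because $\bar\lambda s^2+\bar h$ is not a square over $\Frac\cD$. If $N$ is odd, our assumption shows that it is integral unless $\bar\lambda$ is a square in $\kappa$. In that case write $\lambda=\mu^2+t\lambda'$, substitute $\mu s+tw$ for $w$, and divide by $t$. The second equation becomes
\[
tw^2+2\mu sw=\lambda's^2+h.
\]
Modulo $t$ it is linear in $w$, and its two coefficients form a regular sequence modulo the first equation. So the central fiber is integral. It is smooth away from the preimage of finitely many points of $\Af^2_\kappa$.
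\end{proof}

\section{Crepant models over a base without $(4,6)$-points}\label{S:global}

In this section, we prove Theorem \ref{T:global}. The model is produced by the minimal model program. Its terminality, flatness and index all follow from one estimate, Lemma \ref{L:key}.

\subsection{Preparing the base}

\begin{lemma}\label{L:46}
Let $E_K$ be an elliptic curve over the function field of a quasi-projective variety $Z$. Then $E_K$ has a Weierstrass equation without $(4,6)$-points over some smooth $Z'$ that is projective and birational over $Z$.
\end{lemma}

\begin{proof}
Resolve $Z$ and choose any Weierstrass equation. The $(4,6)$-points are the points where the ideal $\fa=(A^3,B^2)$ has order at least $12$. After blowing up a smooth center consisting of such points, with exceptional divisor $\{e=0\}$, we may replace $(A,B)$ by $(A/e^4,B/e^6)$. This replaces $\fa$ by $\fa/e^{12}$. By order reduction for the marked ideal $(\fa,12)$ \cite[Theorem 3.69]{Kol07}, a finite sequence of such blow-ups makes the order less than $12$ everywhere.
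\end{proof}

From now on, $Z$ is as in Theorem \ref{T:global} and $n=\dim Z$. Locally on $Z$, trivialize $L$, let $\Omega$ be the $2$-form with residue $dz/w$, and let $\sigma$ generate $\omega_Z$. The top-degree form $\Xi=\Omega\wedge\sigma$ is well defined up to a unit of $\cO_Z$.

\begin{lemma}\label{L:key}
Let $b\in Z$ be a point of codimension $c\geq1$, and let $h_1,\dots,h_c$ be a general regular system of parameters at $b$. Every divisorial valuation $F$ of $K(X_K)$ whose center on $Z$ is $b$ satisfies
\[
\ord_F\Xi\geq F(h_1\cdots h_{c-1})\geq c-1.
\]
\end{lemma}

\begin{proof}
Let $F$ restrict to $ev$ on $K$, and put $\ell=\lfloor v(\fa)/12\rfloor$. A minimal equation at $v$ has coefficients $A/t^{4\ell}$ and $B/t^{6\ell}$. So $\Omega=t^{-\ell}\Omega_v$, and
\begin{equation}\label{E:order}
\ord_F\Xi=\ord_F\Omega_v+e\bigl(a(v,Z)-\ell\bigr).
\end{equation}
As there are no $(4,6)$-points, some $\psi\in\fa$ has order between $1$ and $11$ at $b$. It has the same order on the regular curve germ $h_1=\dots=h_{c-1}=0$. By repeated inversion of adjunction \cite{Kwk}, the pair $(Z,\sum_{i<c}\dv h_i+\frac1{11}\dv\psi)$ is log canonical at $b$. Hence
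\[
a(v,Z)+1-v(h_1\cdots h_{c-1})\geq\frac{v(\psi)}{11}>\frac{v(\psi)}{12}\geq\ell.
\]
The two ends are integers, so $a(v,Z)-\ell\geq v(h_1\cdots h_{c-1})$. Now apply \eqref{E:order} and Lemma \ref{L:nonneg}.
\end{proof}

\subsection{Construction of the model and terminality}
Take $Z^\circ$ so small that $(X_K,E_K)$ extends to a smooth projective family of pairs $(X^\circ,E^\circ)$ over $Z^\circ$, with $E^\circ$ relatively ample and $\dv\Xi=-E^\circ$. Extend $X^\circ$ to a smooth variety $W$, projective over $Z$, on which every $F_v$ is a divisor. We may assume that the closure $E_W$ of $E^\circ$ and $W\setminus X^\circ$ together form a simple normal crossing divisor.

Let $\Gamma$ be the sum of the components of $W\setminus X^\circ$ other than the $F_v$. By Lemma \ref{L:key} and \eqref{E:order}, we have $\dv\Xi=G-E_W$, where $G\geq0$ is supported on $\Gamma$. Thus
\[
K_W+E_W+\tfrac12\Gamma\sim_{\QQ,Z}G+\tfrac12\Gamma.
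\]
The right side is very exceptional over $Z$: it is vertical, and its support misses a component of the fiber over each codimension one point. By \cite[Theorem 1.8]{Bir}, a minimal model program over $Z$ for this pair contracts exactly the components of $\Gamma$. It ends with a $\QQ$-factorial plt pair $(Y,E_Y)$ on which $\dv\Xi=-E_Y$.

No divisor of $Y$ maps to a subset of codimension at least two in $Z$, and exactly one lies over each prime divisor of $Z$. So every vertical divisor on $Y$ is the pullback of a $\QQ$-divisor. As $E_K$ is ample, it follows that there is an effective $\QQ$-divisor $D\sim_{\QQ,Z}E_Y$ whose support does not contain $E_Y$. For small rational $\epsilon>0$, the pair $(Y,(1-\epsilon)E_Y+2\epsilon D)$ is klt. Its log canonical divisor is equivalent over $Z$ to the relatively big divisor $\epsilon E_Y$.

Let $\pi\colon X\to Z$ be the log canonical model of this pair, which exists by \cite[Theorem 1.2]{BCHM}. The map $Y\dashrightarrow X$ is an isomorphism over $Z^\circ$ and extracts no divisor. It does not contract $F_v$, because $X$ must contain a divisor over $v$. The divisor $E$ is $\QQ$-Cartier and $\pi$-ample, and $\dv\Xi=-E$. This proves Parts (1) and (2) of Theorem \ref{T:global}.

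For every vertical divisor $F$ over $X$ we have $a(F,X,E)=\ord_F\Xi\geq0$. So $(X,E)$ is plt and $X$ is canonical. If the center of $F$ on $Z$ has codimension at least two, then $a(F,X)\geq1$ by Lemma \ref{L:key}. This proves Part (3).

\subsection{Flatness}\label{S:flat}
Let $b\in Z$ be a closed point, and take $h_1,\dots,h_n$ as in Lemma \ref{L:key}. After shrinking $Z$ around $b$, we may assume that $\sum\dv h_i$ has simple normal crossings, and that $C=\{h_1=\dots=h_{n-1}=0\}$ is an irreducible curve with $C\setminus\{b\}\subset Z^\circ$. Put
\[
H_i=\pi^*\dv h_i,\qquad \Delta=E+H_1+\dots+H_{n-1}.
\]
By Lemma \ref{L:key}, $a(F,X,\Delta)\geq0$ for every $F$ with center inside $\pi^{-1}(b)$. A pair that is not log canonical at a closed point has divisors of negative discrepancy centered at that point. Hence, after shrinking $Z$ again, $(X,\Delta)$ is log canonical, and none of its log canonical centers lies in $\pi^{-1}(b)$.

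An intersection of log canonical centers is a union of log canonical centers \cite[Theorem 9.1]{Fuj}. So no component of $\pi^{-1}(C)=H_1\cap\dots\cap H_{n-1}$ lies in $\pi^{-1}(b)$. Therefore $\pi^{-1}(C)$ is an irreducible threefold, and $\pi^{-1}(b)$ has dimension two. Since $X$ is Cohen--Macaulay and $Z$ is smooth, $\pi$ is flat.

\subsection{The Cartier index}

\begin{lemma}\label{L:E}
The set $E\cap\Sing X$ has codimension at least two in $E$. The divisor $E$ is normal with hypersurface singularities, and $\Sing E\to Z$ has finite fibers.
\end{lemma}

\begin{proof}
Every exceptional divisor with center inside $E$ has positive discrepancy on $X$. So $X$ is smooth at the codimension one points of $E$. By \cite[Corollary 5.25 and Proposition 5.51]{KM}, $E$ is Cohen--Macaulay and normal. It is Gorenstein, because $K_E=(K_X+E)|_E$ is Cartier.

Keep the notation of \S\ref{S:flat}, and let $S$ be the scheme $E\cap H_1\cap\dots\cap H_{n-1}$. Its components are log canonical centers, so $S$ is an irreducible surface, smooth over $C\setminus\{b\}$. It is a complete intersection in $E$, so it is Gorenstein and reduced.

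The pair $(X,\Delta)$ is log smooth over $Z^\circ$ and has no log canonical center inside $\pi^{-1}(b)$. Hence $S$ is a minimal log canonical center. Minimal centers are normal and have rational singularities \cite[Theorem 7.2]{FG}, so $S$ has Du Val singularities. Thus $E$ has hypersurface singularities along $\pi^{-1}(b)$, and is smooth at all but finitely many points of that fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:global}(4)]
The sheaves $\cO_X(jE)$ are Cohen--Macaulay by \cite[Corollary 5.25]{KM}. Therefore
\[
\cN=\cO_X(mE)/\cO_X((m-1)E)
\]
is a Cohen--Macaulay, hence reflexive, sheaf of rank one on $E$. Some reflexive power of $\cN$ is invertible, since $E$ is $\QQ$-Cartier. The sheaf $\cN$ is invertible at the smooth points of $E$, and over the points of $Z$ of codimension at most one. By Lemma \ref{L:E}, it is invertible outside a subset of codimension at least three in $E$.

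Suppose that $P$ is a generic point of the locus where $\cN$ is not invertible. On the punctured spectrum of $\cO_{E,P}$, the sheaf $\cN$ is a torsion line bundle, so it comes from a cyclic \'etale cover. The ring $\cO_{E,P}$ is a complete intersection of dimension at least three. By Grothendieck's purity theorem \cite[Expos\'e X, Th\'eor\`eme 3.4]{SGA2}, the cover extends to an \'etale cover of $\Spec\cO_{E,P}$. Then $\cN$ is free at $P$, a contradiction. So $\cN$ is invertible.

Near any point of $E$, lift a generator of $\cN$ to a section of $\cO_X(mE)$. Its zero divisor is $\QQ$-Cartier and meets $E$ only inside $\Sing X$. That set has codimension at least two in $E$, so the zero divisor does not meet $E$. Hence $mE$ is Cartier.
\end{proof}

\section{Standard crepant models of degree $1$}\label{S:one}

In this section, we prove Theorem \ref{T:local} for $d=1$. Write $X_K\subset\PP_K(1_x,1_y,2_z,3_w)$ as
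\begin{equation}\label{E:W}
w^2=z^3+f(x,y)z+g(x,y),\qquad E_K=\{y=0\},
\end{equation}
and put $A=f(1,0)$, $B=g(1,0)$. After multiplying first $x$ and then $y$ by powers of $t$, we have $f,g\in R[x,y]$ and
\begin{equation}\label{E:minimal}
v(A)\leq3\quad\text{or}\quad v(B)\leq5.
\end{equation}
Then \eqref{E:W} is normalized, because the residue of $dx\wedge dz/w$ along $E_K$ is $\pm dz/w$.

We view \eqref{E:W} as an elliptic fibration over the surface $\Af^1_R=\{y=1\}$. In \S\ref{S:T} we modify this surface to remove its $(4,6)$-points. In \S\ref{S:additive} and \S\ref{S:mult} we run Tate's algorithm along its central fiber. All coordinates will have weights dividing $6$. By Lemma \ref{L:equations}(2), we only need to check that the central fiber is integral and that the model is terminal.

\subsection{Removing the $(4,6)$-points}\label{S:T}
Suppose that \eqref{E:W} has a $\kappa$-rational $(4,6)$-point. Move it to $x=t=0$, and rescale $(x,z,w)$ with weights $(1,2,3)$. This preserves the form \eqref{E:W} and the pair $(A,B)$. If the process went on forever, we would get $f=A(x-\alpha y)^4$ and $g=B(x-\alpha y)^6$ for some $\alpha$ in the completion of $R$, and $X_K$ would be singular. So we assume that there is no $\kappa$-rational $(4,6)$-point.

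If there is no $(4,6)$-point at all, put $r=1$ and $\cB=R[x,y]$. By \eqref{E:minimal}, there is then none on $\PP^1_R$ either.

Otherwise, choose one of smallest degree $r\geq2$ over $\kappa$. It is given by $t=\varphi=0$, where $\varphi\in R[x,y]_r$ is monic in $x$. Expand $f$ and $g$ in powers of $\varphi$, with coefficients of degree less than $r$ in $x$. The coefficient of $\varphi^i$ is divisible by $t^{4-i}$ in $f$, and by $t^{6-i}$ in $g$. Hence \eqref{E:minimal} gives $r\leq6$.

If $r=5$, then $t^4\mid f$ and $g=t^5q\varphi+t^6g'$, where $q$ is linear and $q(1,0)$ is a unit. Then $t=q=0$ is a rational $(4,6)$-point. So $r\neq5$.

If $r=4$, write $f=t^3c\varphi+t^4f'$ and $g=t^5q\varphi+t^6g'$, with $c\in R$ and $q$ quadratic. Here $c$ is a unit, since otherwise $q(1,0)$ is a unit and $t=q=0$ gives a $(4,6)$-point of smaller degree. Rescaling $(z,w)$ with weights $(2,3)$ gives
\[
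t(w^2-z^3-f'z-g')=\varphi\cdot(cz+q).
\]
Put $cz+q=ts$ and divide by $t$. We obtain a sextic in $x,y,s,w$ whose central fiber has the form $w^2=\bar\varphi s+\bar h(x,y)$. This fiber is integral. On the chart $y=1$ its only singularities are nodes, because $\bar\varphi$ is separable. So $U$ has isolated cDV singularities, and the model is standard. This settles the case $r=4$.

For $r\in\{2,3,6\}$, add a coordinate $u=\varphi$ and rescale $(u,z,w)$ with weights $(1,2,3)$. We get a normalized Weierstrass equation over
\[
\cB=R[x,y,u]/(tu-\varphi),
\]
with coefficients $f/t^4$ and $g/t^6$. From now on we call these $f$ and $g$.

For $r\in\{1,2,3,6\}$, let $T=\Spec\cB/(y-1)$. It is smooth over $R$, and $\bar\cB=\cB/t\cB$ is a domain. We write $\eta$ for the generic point of $T_0$, and $v$ also for the $t$-adic order on $\cB$.

If $r\geq2$, then $T_0=\Spec\kappa'[u]$ with $[\kappa':\kappa]=r$. The monomials $x^iy^ju^l$ with $i<r$ form an $R$-basis of $\cB$. In this basis, $f$ and $g$ have degrees at most $\lfloor4/r\rfloor$ and $\lfloor6/r\rfloor$ in $u$. Their terms free of $y$ have coefficients $A/t^{4-\lfloor4/r\rfloor}$ and $B/t^{6-\lfloor6/r\rfloor}$. So \eqref{E:minimal} gives
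\begin{equation}\label{E:small}
v(f)<\lfloor4/r\rfloor\quad\text{or}\quad v(g)<\lfloor6/r\rfloor.
\end{equation}
At any closed point of $T_0$ we therefore have $\mult f\leq1+2$ or $\mult g\leq2+3$. Thus $T$ has no $(4,6)$-points, for every $r$.

\begin{lemma}\label{L:criterion}
Let $X$ be a crepant model such that $U$ maps to $T$. If $U$ is regular above $\eta$, then $X$ is terminal.
\end{lemma}

\begin{proof}
Let $F$ be a divisor over $v$ with center on $U$. Let $e\xi$ be its restriction to the function field of $T$, and put $\ell(\xi)=\lfloor\min(\xi(f)/4,\xi(g)/6)\rfloor$. The N\'eron differential of $w^2=z^3+fz+g$ at $\xi$ has no pole along $F$. As in \eqref{E:order}, this gives
\begin{equation}\label{E:xi}
\ord_F\Omega_v\geq e\bigl(a(\xi,T)-\ell(\xi)\bigr).
\end{equation}
Suppose that $\xi$ is centered at a closed point $P$. Then $\xi(h)\leq\mult_P(h)\,a(\xi,T)$ for every $h\in\cO_{T,P}$, because multiplicities of curves do not increase under point blow-ups. As $P$ is not a $(4,6)$-point, $\ell(\xi)<a(\xi,T)$, and $F$ is not crepant. So every crepant divisor with center on $U$ lies above $\eta$, and it cannot be exceptional.
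\end{proof}

The Weierstrass equation over $\cB$ has an integral central fiber. If it is regular above $\eta$, we are done. Otherwise, either $v(f)\geq1$ and $v(g)\geq2$, or $v(f)=v(g)=0$.

\subsection{Additive reduction}\label{S:additive}
Assume that $v(f)\geq1$ and $v(g)\geq2$. Write $f_i=f/t^i$ and $g_i=g/t^i$. In each case below, the central fiber of the final model is smooth above $\eta$, so Lemma \ref{L:criterion} applies. By \eqref{E:small}, $r\leq2$ in Case I, and $r=1$ in the other cases.

\smallskip\noindent\emph{Case I: $v(f)=1$ or $v(g)=2$.} Rescale $(z,w)$ with weights $(1,1)$ to get $w^2=tz^3+f_1z+g_2$. The central fiber is integral unless $\bar f_1=0$ and $\bar g_2$ is a square. If $r=2$ and $\bar f_1=0$, then $v(A)\geq4$, so $v(B)=5$. Then $\bar g_2$ has degree $3$ in $u$ and is not a square. If $r=1$, $\bar f_1=0$ and $g_2=c^2+th$, substitute $c+tw$ for $w$ to get
\[
tw^2+2cw=z^3+f_2z+h.
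\]
Its central fiber is integral, because $\bar c\neq0$.

\smallskip\noindent\emph{Case II: $v(f)\geq2$ and $v(g)\geq3$, with at least one equality.} The weights $(1,2)$ give
\[
tw^2=Q(z):=z^3+f_2z+g_3.
\]
If $\bar Q$ is irreducible, we are done. Otherwise, as $\bar Q$ is not a cube, it has a simple root in $\kappa[x,y]_2$. Translate this root to $z=0$ and rescale $z$ with weight $1$. The central fiber becomes $w^2=\bar bz+\bar c$ with $\bar b\neq0$, which is integral.

\smallskip\noindent\emph{Case III: $v(f)\geq3$ and $v(g)=4$.} The weights $(2,2)$ give $w^2=t^2z^3+tf_3z+g_4$. We are done unless $g_4=c^2+th$. In that case, substitute $c+tw$ for $w$ to get
\[
tw^2+2cw=tz^3+f_3z+h.
\]
A common zero of $\bar c$, $\bar f_3$ and $\bar h$ would be a $(4,6)$-point. So the central fiber is integral.

\smallskip\noindent\emph{Case IV: $v(f)\geq3$ and $v(g)\geq5$.} The weights $(2,3)$ give $tw^2=tz^3+f_3z+g_5$. A common zero of $\bar f_3$ and $\bar g_5$ would be a $(4,6)$-point. So $\bar f_3\neq0$, and the central fiber is integral.

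\subsection{Multiplicative reduction}\label{S:mult}
Assume that $v(f)=v(g)=0$ and that the Weierstrass model is singular above $\eta$. Then $\bar f=-3\zeta^2$ and $\bar g=2\zeta^3$ for a nonzero regular function $\zeta$ on $T_0$.

We claim that $\zeta$ comes from $\bar\cB_2$. This is clear for $r=1$. For $r=2$, the space $\bar\cB_2$ is $\kappa u\oplus\kappa'$. The function $\zeta$ has degree at most one in $u$, and its coefficient of $u$ lies in $\kappa$ because the square and the cube of that coefficient do. For $r=3$, we have $\zeta\in\kappa'=\bar\cB_2$. The case $r=6$ does not occur, since then $\bar g$ involves $u$ and $\bar f$ does not.

Translate $z$ by a lift of $\zeta$, and rescale $(z,w)$ with weights $(1,1)$. We get a normalized equation
\begin{equation}\label{E:In}
w^2=t^jz^3+a_2z^2+a_4z+a_6,\qquad j\geq1,\quad a_i\in\cB_i,\quad\bar a_2\neq0.
\end{equation}
If a translation of $z$ by an element of $\cB_2$ makes $t\mid a_4$ and $t^2\mid a_6$, we rescale again, which raises $j$ by one. Each step divides the discriminant of the cubic by $t^2$. So we may assume that no further step is possible.

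If $\bar a_4^2\neq4\bar a_2\bar a_6$, the central fiber is integral and smooth above $\eta$, and we are done. Assume that $\bar a_4^2=4\bar a_2\bar a_6$, and let $\zeta_1=-\bar a_4/2\bar a_2$. Then $\bar a_2\zeta_1^2=\bar a_6$.

Suppose that $r\geq2$. Undoing the rescalings, we see that
\[
w^2=z^3+t^2a_2z^2+t^{4+j}a_4z+t^{6+2j}a_6,\qquad\text{evaluated at }(x,y,u)=(1,0,1/t),
\]
is a minimal equation of $E_K$. If $r=3$, its coefficients are divisible by $t^2,t^4,t^6$, a contradiction. If $r=2$ and $\bar a_2$ does not involve $u$, then $\deg_u\bar a_4\leq1$ and $\deg_u\bar a_6\leq2$, and we get the same contradiction. So $r=2$, and $\bar a_2$ has degree one in $u$. It follows that $\zeta_1\in\bar\cB_2$ and that $\bar a_2$ is not a square.

Two cases remain.

\smallskip\noindent\emph{Case I: $\zeta_1\in\bar\cB_2$.} Translate $z$ so that $t$ divides $a_4$ and $a_6$. Then $t^2\nmid a_6$, so \eqref{E:In} is regular above $\eta$. Its central fiber $w^2=\bar a_2z^2$ is integral unless $r=1$ and $a_2=l^2+ta_2'$ for a linear form $l$. In that case, substitute $lz+tw$ for $w$ to get
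\[
tw^2+2lzw=t^{j-1}z^3+a_2'z^2+(a_4/t)z+a_6/t.
\]
The central fiber is smooth above $\eta$. It is integral unless $\bar l$ divides the reduction of the right side. But then $j\geq2$, and $a_2$, $t^ja_4$, $t^{2j}a_6$ vanish to orders at least $2,4,6$ at $t=l=0$. This would be a $(4,6)$-point.

\smallskip\noindent\emph{Case II: $r=1$ and $\zeta_1$ is not a polynomial.} The square of the denominator of $\zeta_1$ divides $\bar a_2$. So $\bar a_2=\bar\lambda l^2$ and $\zeta_1=c/l$, where $l$ is linear and $l\nmid c$. The cubic $\bar H=lz-c$ is geometrically irreducible.

Write the right side of \eqref{E:In} as $\lambda H^2+t^Nh$, choosing the lift $H$ so that $N$ is maximal. The term $t^jz^3$ shows that $N\leq j$. If $\bar H$ divided $\bar h$, completing the square would increase $N$. So Lemma \ref{L:square} gives a model with an integral central fiber that is regular above $\eta$.

This completes the proof of Theorem \ref{T:local} for $d=1$.

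\begin{remark}[Curves in positive characteristic]\label{R:charp}
Suppose that $\kappa=k$ has characteristic at least $5$. Then $r=1$, and the argument above uses characteristic zero only through Lemma \ref{L:nonneg}. Here is a direct proof of that lemma for $d=1$.

Let $F$ restrict to $e\xi$ on $K(x/y)$, and assume that $v(B)\leq5$. After multiplying $y$ by a power of $t$, we may assume that $\xi$ has a center on $T=\Af^1_R$ and that $g/B$ has coefficients in $R$. This polynomial is monic of degree $6$. So $(T,T_0+\frac16\dv(g/B))$ is log canonical, by inversion of adjunction on a regular surface. Hence
\[
a(\xi,T)+1\geq\xi(t)+\tfrac16\xi(g/B)>\tfrac16\xi(g)\geq\ell(\xi),
\]
and \eqref{E:xi} gives $\ord_F\Omega_v\geq0$. If $v(A)\leq3$, use $f/A$ instead.
\end{remark}

\section{Standard crepant models of higher degree}\label{S:higher}

\subsection{An initial equation}
We start from a minimal equation of $E_K$ of degree $2$ or $3$. Such equations are well known (see \cite{CFS}), and we recall their construction.

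\begin{lemma}\label{L:initial}
A marked del Pezzo surface of degree $3$ has a normalized cubic equation. One of degree $2$ has a normalized equation $w^2=g(x_1,x_2,x_3)$.
\end{lemma}

\begin{proof}
Let $O\in E_K(K)$, and write $-K_{X_K}|_{E_K}\sim(d-1)O+P$. We first find an equation $\Psi$ over $R$ for the section ring of this divisor, whose residue form is a N\'eron differential.

Suppose that $P$ specializes to a smooth point of the central fiber of the minimal Weierstrass model. Then the divisor extends to a Cartier divisor on that model, whose fibers are integral of arithmetic genus one. It presents the model as a plane cubic or as a double cover of $\PP^1_R$, and we let $\Psi$ be the resulting equation.

Otherwise $P$ has integral coordinates, and there is a minimal equation $w^2=z^3+az^2+bz+c^2$ with $P=(0,c)$. The function $u=(w+c)/z$ has polar divisor $O+P$ and satisfies
\[
z^2+(a-u^2)z+2cu+b=0.
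\]
The residue form of this equation is $\pm dz/2w$. Homogenizing it as a cubic, or as a quartic with $z$ of weight $2$, gives $\Psi$.

Now lift the coordinates to $X_K$. Its equation is $\Psi+yG=0$, where $G$ has coefficients in $K$. Multiplying $y$ by a power of $t$ makes the equation integral, and it is then normalized. For $d=2$, complete the square.
\end{proof}

\subsection{Cubic surfaces}\label{S:cubic}
Choose a normalized cubic $\Phi$ whose discriminant has minimal valuation. The discriminant has degree $32$ and weight $24$, so a rescaling would lower its valuation by $8|\rho|$. The weights $(1,0,0,0)$, $(1,1,0,0)$ and $(1,1,1,0)$ therefore show that:
\begin{itemize}
\item $X_0$ is integral;
\item $X$ is not singular along a line defined over $\kappa$;
\item $X$ has no $\kappa$-point of multiplicity $3$.
\end{itemize}
Under these conditions, \cite[Theorem 2.15]{Corti} says that $X$ is either standard or \emph{exceptional}. The latter means that $X_0$ is a union of three conjugate planes with one common point $P$, that $X$ is singular along their three lines of intersection, and that $\mult_PX=2$.

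Suppose that $X$ is exceptional, and write $\Phi=N+th$ in affine coordinates centered at $P$, with $N$ a cubic form. The polynomial $\bar h$ vanishes on the three lines, so it vanishes to order two at $P$. Thus $\Phi\equiv ct^2\pmod{\fm_P^3}$ with $c\in R^*$. A $K$-point of $X_K$ specializes to $P$, the only $\kappa$-point of $X_0$. The value of $\Phi$ at that point then has valuation $2$, which is absurd. This proves Theorem \ref{T:local} for $d=3$.

\subsection{Degree $2$}
Among the normalized equations
\[
t^pw^2=g(x_1,x_2,x_3),\qquad p\geq0,
\]
choose one that minimizes $v(\operatorname{disc}g)+13p$ (cf.\ \cite[\S4.2]{AFK}). The discriminant of a ternary quartic has degree $27$ and weight $36$. A rescaling with weights $(\rho_1,\rho_2,\rho_3,\rho_4)$ would lower our invariant by $4(\rho_1+\rho_2+\rho_3)+14\rho_4$. So no nontrivial rescaling is possible, in any linear coordinates $x_1,x_2,x_3$. The weights $(0,0,0,1)$ and $(1,1,1,1)$ show that $\bar g\neq0$ and $p\leq1$. Let $X$ be the resulting crepant model.

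\begin{lemma}\label{L:cDV}
The scheme $U$ has cDV singularities. They are isolated unless $\bar g=\bar\lambda\bar H^2$ with $\bar H$ irreducible over $\kappa$.
\end{lemma}

\begin{proof}
We use the usual criteria for Du Val singularities; see \cite[\S5.1]{AFK}. In particular, a singular point of $U$ is cDV if its quadratic part has rank at least two. It is also cDV if its quadratic part is $l^2\neq0$ and its cubic part modulo $l$ is not a cube. Zero counts as a cube.

We need one observation:
\begin{itemize}
\item[$(*)$] If $\bar g$ has multiplicity at least $3$ at two geometric points, then the line joining them is a multiple component of $\bar g$, and it is defined over $\kappa$.
\end{itemize}
The first assertion follows from B\'ezout's theorem. If the line were not defined over $\kappa$, then $\bar g$ would define a double pair of lines, which has only one such point.

Take a geometric singular point of $U$, lying over a point $Q$ of the plane. Let $x_1,x_2$ be affine coordinates centered at $Q$, and let $g_{(i)}$ be the part of $g$ of degree $i$ in $x_1,x_2,t$.

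\smallskip\noindent\emph{Case I: $p=1$.} The weights $(1,0,0,0)$ show that $\bar g$ has no linear factor over $\kappa$. The singular locus of $U$ is given by $w^2=\partial g/\partial t$ over the singular locus of $\bar g$. This proves the second assertion.

If $w\neq0$ at our point, the quadratic part has rank at least two. If $w=0$, the cubic part contains $tw^2$ but not $w^3$. So the point is cDV unless $g\in\fm_Q^2$ and $g_{(2)}=ct^2$. In that case $\mult_Q\bar g\geq3$, so $Q$ is rational by $(*)$. The weights $(1,1,0,1)$ show that $c\neq0$.

If $\mult_Q\bar g=3$, the section by a general line through $Q$ has leading part $tw^2-ct^2-c'x_1^3$ with $c'\neq0$, which is of type $E_6$. If $\mult_Q\bar g=4$, then $Q$ is the only $\kappa$-point of $\bar g=0$. Take a $K$-point $(x,w)$ with $x\in R^3$ primitive. Since $v(g(x))=v(tw^2)$ is odd or infinite, $x$ specializes to $Q$. But then $v(g(x))=2$, a contradiction.

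\smallskip\noindent\emph{Case II: $p=0$.} A singular curve lies over a multiple factor of $\bar g$. The weights $(1,0,0,1)$ show that this factor is not a linear form over $\kappa$. This proves the second assertion.

Our point is cDV unless $g\in\fm_Q^3$ and $g_{(3)}$ is a cube, which we now assume. Suppose that $Q$ is not rational. By $(*)$, it lies with one of its conjugates on a rational multiple line $x_1=0$ of $\bar g$. Write $g|_{x_1=0}=th$. The weights $(1,0,0,1)$ show that $\bar h\neq0$. The form $g_{(3)}|_{x_1=0}$ is a cube divisible by $t$, so it is a multiple of $t^3$. Hence the binary quartic $\bar h$ vanishes to order three at two points, which is impossible. So $Q$ is rational.

The weights $(1,1,0,2)$ show that $g_{(3)}\neq0$. If $g_{(3)}=ct^3$, then $\bar g$ is a nonzero quartic form in $x_1,x_2$, and the section by a general line through $Q$ is of type $E_6$. Otherwise we may assume that $g_{(3)}=cx_1^3$. Give $x_1,x_2,t$ the degrees $2,1,1$. The weights $(2,1,0,3)$ show that $g$ has a term of degree at most $5$. Then the section $x_2=\gamma t$, for a general constant $\gamma$, is of type $E_6$, $E_7$ or $E_8$.
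\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local} for $d=2$]
Each model $X'$ below is obtained from $X$ by the operations of \S\ref{S:normalized}, so there is a birational morphism $U'\to U$. An exceptional crepant divisor with center on $U'$ is then also exceptional over $U$. By Lemma \ref{L:cDV}, its center on $U$ is a singular curve, and this curve dominates the conic $\bar H=0$. So $X'$ is terminal if $U$ has isolated singularities, or if $U'$ is regular above the generic point of that conic.

\smallskip\noindent\emph{Case I: $\bar g$ is not of the form $\bar\lambda\bar H^2$ with $\bar H$ irreducible.} We only have to make the central fiber integral. Suppose that it is not.

If $p=0$, then $g=q^2+th$. The forms $\bar q$ and $\bar h$ are coprime, since $U$ has no singular curve. Substituting $q+tw$ for $w$ gives $tw^2+2qw=h$. If $p=1$, then $g=q_1q_2+th$, where $\bar q_1,\bar q_2$ are non-proportional irreducible conics. We pass to the equations $ts=q_1$ and $w^2=sq_2+h$. In both cases the new central fiber is integral.

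\smallskip
In the remaining cases, write $g=\lambda H^2+t^Nh$ with $\bar H$ irreducible and $N$ maximal. This is possible because $N\leq v(\operatorname{disc}g)$. As in \S\ref{S:mult}, $\bar H$ does not divide $\bar h$. If the conic $\bar H=0$ is singular, it is a pair of conjugate lines, and their common point $Q$ is its only $\kappa$-point. Fix a $K$-point of $X_K$ whose coordinate vector $x\in R^3$ is primitive.

\smallskip\noindent\emph{Case II: $p=0$.} Lemma \ref{L:square} finishes the proof unless $N\geq3$ is odd, the conic is singular, and $\bar\lambda$ is not a square. Suppose that this happens. At our $K$-point,
\[
v(t^Nh(x))=v(w^2-\lambda H(x)^2)=2\min\{v(w),v(H(x))\},
\]
so this number is at least $4$. Hence $t^2\mid H(x)$, and $x$ specializes to $Q$. Take coordinates in which $x=(0,0,1)$. Then $H\in\fm_Q^2$ and $t^Nh\in\fm_Q^4$. So we can rescale with weights $(1,1,0,2)$, a contradiction.

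\smallskip\noindent\emph{Case III: $p=1$.} Let $n=\lceil N/2\rceil\geq1$. Add $s=H$ and rescale $(s,w)$ with weights $(n,N-n)$. We get
\begin{equation}\label{E:odd}
t^ns=H,\qquad\alpha s_1^2+t\beta s_2^2=h,
\end{equation}
where $\alpha,\beta\in R^*$ and $\{s_1,s_2\}=\{s,w\}$. The central fiber is smooth above the generic point of the conic. Let $\cD=\kappa[x_1,x_2,x_3]/(\bar H)$. We are done unless $\bar h=\bar\alpha\bar\gamma^2$ for some $\bar\gamma\in\Frac\cD$.

We claim that then $\bar\gamma\in\cD$. If the conic is smooth, this holds because $\cD$ is normal. Otherwise, put $Q$ at $(0:0:1)$. The normalization of $\cD$ is $\kappa'[x_1,x_3]$ with $[\kappa':\kappa]=2$, and a form lies in $\cD$ exactly when its value at $Q$ lies in $\kappa$. This settles the case $\bar h(Q)=0$. Suppose that $\bar h(Q)\neq0$. Since $v(g(x))$ is odd or infinite, our $K$-point specializes to $Q$. The two terms on the left of the second equation in \eqref{E:odd} have valuations of different parity. So $\bar h(Q)/\bar\alpha$ is a square in $\kappa$, which proves the claim.

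Now write $h=\alpha\gamma^2+Hq+th'$, substitute $\gamma+ts_1$ for $s_1$, and use $H=t^ns$. After division by $t$, the second equation becomes
\[
t\alpha s_1^2+2\alpha\gamma s_1+\beta s_2^2=t^{n-1}sq+h',
\]
where $s$ stands for $s_2$ or for $\gamma+ts_1$. Modulo $t$, it is quadratic in $s_2$ with unit leading coefficient, and linear in $s_1$ with coefficient $2\bar\alpha\bar\gamma\neq0$. So the central fiber is integral, and it is smooth above the generic point of the conic.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:end}
Suppose first that $d\leq3$. A general anticanonical curve through a given $K$-point is smooth; for $d=1$ we use the base point of $|-K_{X_K}|$. This gives a marking $E_K$. Choose $Z'$ by Lemma \ref{L:46}, and let the $F_v$ be the central fibers of the models given by Theorem \ref{T:local}.

Two crepant models with the same central divisor are isomorphic in codimension one. Hence they are isomorphic, as $E$ is ample on both. So Theorem \ref{T:global} produces a flat terminal model with integral fibers in codimension one, on which $IE$ is Cartier. Since $K_X+E$ is the pullback of a Cartier divisor, this model is standard.

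Suppose that $d\geq4$. A del Pezzo surface of such degree with a rational point is unirational (see \cite[\S\S29--30]{Manin} and \cite{Pie}), so its $K$-points are dense. Blow up $d-3$ general $K$-points to get a smooth cubic surface $X'_K$, and choose a marking of it. Its image is a marking of $X_K$, and the two marked surfaces have the same forms $\Omega_v$. Choose $Z'$ as before. Let $F_v$ be the central fiber of the standard cubic model $X'$ from \S\ref{S:cubic}, and apply Theorem \ref{T:global} to $X_K$. It remains to check that each local model $X$ is standard. Its central fiber is integral, because $F_v(t)=1$.

Let $G\neq F_v$ be a divisor over $v$. Choose a section $s$ of $-K_{X'}$ that does not vanish at the center of $G$. It is regular on $X_K$ and along $F_v$, so it is also a section of $-K_X$. Hence
\[
a(G,X)\geq-\ord_Gs=a(G,X')\geq1.
\]
Thus $X$ is terminal. A terminal threefold point of index $m>1$ has an exceptional divisor of discrepancy $1/m$ \cite{Kaw}. So $K_X$ is Cartier, as required.

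Finally, let $d=1$, $\dim Z=1$ and $\chr k\geq5$. The discriminant $4f^3+27g^2$ of \eqref{E:W} is nonzero because $X_K$ is smooth, so a marking exists. Section \ref{S:one} and Remark \ref{R:charp} give a standard model at each point of the normalization of $Z$. Over a curve these glue, as in \cite[Remark 1.3]{AFK}. \qed

\section{Examples}

We show that Theorem \ref{T:main} is sharp for bases of every dimension $n\geq2$. Let $V$ be an abelian variety of dimension $n-1$, and put $\kappa=k(V)$, $K=\kappa(t)$ and $R=\kappa[t]_{(t)}$. Exceptional divisors over a smooth variety are ruled \cite[Theorem VI.1.2]{Kol96}, and $V$ is not ruled. So $R$ is the local ring of a prime divisor on every smooth proper model of $K$. Fix $\lambda\in\kappa$ that is not a cube.

\subsection{Non-integral closed fibers}

\begin{prop}\label{P:integral}
Let $X_K$ be the surface $w^2=z^3+t^5(x^6-\lambda y^6)$. Every standard model of $X_K$ over a smooth proper model of $K$ has a non-integral closed fiber.
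\end{prop}

\begin{proof}
Otherwise there is a standard model $X$ over $R$ whose central fiber $F$ is geometrically integral. The form $x^6-\lambda y^6$ takes values of valuation divisible by $6$ on $K^2\setminus\{0\}$, and $\kappa$ is infinite. So in every basis $x,y$ of $H^0(-K_{X_K})$, the surface has an equation
\begin{equation}\label{E:IIstar}
w^2=z^3+t^5g(x,y),\qquad g\in R[x,y],\quad\bar g\neq0.
\end{equation}
Take $x,y$ to be an $R$-basis of $H^0(X,-K_X)$. The restriction of $x/y$ to $F$ is not in $\kappa$, so it is transcendental over $\kappa$. Hence $F$ restricts to the Gauss valuation $\xi$ of $K(x/y)$. Over $\cO_\xi$, the elliptic curve \eqref{E:IIstar} has Kodaira type $\mathrm{II}^*$. Its minimal regular model $Y$ has only one fiber component of multiplicity one.

If $F$ is that component, then $X$ is isomorphic to the model \eqref{E:IIstar}. This model is singular along a curve, so it is not terminal.

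Otherwise $F$ is obtained from $Y$ by a sequence of point blow-ups. Since $F(t)=1$, the last center $P$ is a regular point of the fiber, and it lies on a single component $F'$. Take $m$ sufficiently divisible, and a section $s$ of $-mK_X$ that does not vanish at the center of $F'$. On the generic fiber of $Y$, the divisor of $s$ is $D-mO$, where $O$ is the origin and $D$ is effective of degree $m$. The closure of $D$ has multiplicity at most $m$ at $P$. So
\[
0\leq\ord_Fs\leq\ord_{F'}s+\mult_PD-m\leq\ord_{F'}s=-m\,a(F',X).
\]
As $F'$ is exceptional over $X$, this contradicts terminality.
\end{proof}

\subsection{A cubic surface without a standard model}
Corti states, omitting the verification, that a cubic with an exceptional model has no standard model \cite[Remark 2.10]{Corti}. We prove the case that we need.

\begin{prop}\label{P:nopoint}
Let $N(x_1,x_2,x_3)$ be the norm form of $\kappa(\lambda^{1/3})/\kappa$, and let $G$ be a general cubic form over $R$. The smooth cubic surface $\Phi:=N+t^2x_4^3+t^3G=0$ has no standard model over any smooth proper model of $K$.
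\end{prop}

\begin{proof}
The central fiber of a standard model over $R$ is a geometrically reduced Gorenstein del Pezzo surface of degree $3$. Its anticanonical bundle is very ample and has no higher cohomology, by \cite{HW} and \cite[Corollary 4.10]{Reid}. So the model is the closure of $X_K$ in $\PP(\Lambda)$ for a lattice $\Lambda\subset K^4$.

Put $\nu(x)=\min\{v(x_1),v(x_2),v(x_3),v(x_4)+\frac23\}$, so that $v(\Phi(x))=3\nu(x)$. Any two points of the building of $\mathrm{GL}_4(K)$ lie in a common apartment. So $\Lambda$ has a basis $e_1,\dots,e_4$ that diagonalizes $\nu$, and exactly three of the $\nu(e_i)$ are integers. In the dual coordinates $u_i$, the coefficient of $u_iu_ju_l$ in $\Phi$ has valuation at least $\nu(e_i)+\nu(e_j)+\nu(e_l)$, with equality if $i=j=l$.

If $\min\nu(e_i)$ is attained once, the central fiber is a triple plane. Otherwise we may assume that the minimum is $0$. If it is attained only at $e_1$ and $e_2$, then $\Phi\in(u_1,u_2,t)^2$, and the model is singular along a line. If it is attained three times, then $\Lambda\subset R^4$ and $x_1,x_2,x_3$ are part of a coordinate system on $\Lambda$. The model is then singular along the three double lines of $t=N=0$. None of these models is standard.
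\end{proof}

\section{Questions}

Our proof of Theorem \ref{T:global} uses the minimal model program and vanishing theorems. By contrast, the local construction in degree $1$ is explicit.

\begin{question}
Let $Z$ be a regular excellent scheme on which $6$ is invertible. Suppose that a del Pezzo surface of degree $1$ over its function field has a smooth anticanonical curve with a Weierstrass equation without $(4,6)$-points. Does the surface have a standard model over $Z$?
\end{question}

Corti observes in \cite[\S2]{Corti} that an exceptional cubic has a terminal model of index $2$. This suggests a weaker form of Theorem \ref{T:main} for surfaces without rational points.

\begin{question}
Does every smooth del Pezzo surface over $K$ have a model as in Theorem \ref{T:main}, if $I$ is replaced by a larger constant?
\end{question}

\end{document}
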